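\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Ps}{\mathsf{P}_{\star}}
\newcommand{\Pt}{\mathsf{P}_{\theta}}
\newcommand{\hQ}{\widehat{Q}_n}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Adaptive variational Bayes: A direct proof of oracle contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

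\begin{abstract}
Ohn and Lin proved that the adaptive variational posterior over a collection
of models contracts at the rate of the best model in the collection. In this
paper, we give a short and self-contained proof of their theorem under the
same assumptions. We put a test function in the exponent of the
change-of-measure inequality and keep the two terms of that inequality
together, so that the normalizing constant of the posterior cancels. The proof
then needs no lower bound on this constant, no contraction theorem for the
original posterior and no exceptional event. It gives an explicit tail bound,
whose order we show to be optimal. The same argument bounds the expected
squared error without the R\'enyi prior mass condition of Zhang and Gao.
\end{abstract}

\section{Introduction}

The accuracy with which a parameter can be estimated depends on features of
the truth, such as smoothness or sparsity, that the statistician does not
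know. A procedure is called \emph{adaptive} when it does about as well as one
tuned to these features. Placing a prior on a collection of models is a
classical way to obtain adaptivity \citep{GLV}. The resulting posterior is
often expensive to compute, which makes variational approximations attractive.

\citet{OL} proposed to approximate this posterior by a mixture with one
variational component for each model, and named the best such mixture the
\emph{adaptive variational posterior}. Their main result, Theorem~3.4 of that
paper, says that it contracts at the oracle rate.

Results of this kind have been reached by two routes. The first proves that
the original posterior contracts and then transfers the bound to its
approximation. It is followed by \citet{ZG}, \citet{RS} and \citet{OL}, and
more recently, for generalized posteriors, by \citet{OFJL}. The second route
bounds the risk by the variational objective itself and goes back to
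\citet{Z}. It is very short for fractional likelihoods \citep{AR}. For the
ordinary likelihood it has been combined with bracketing or entropy estimates
\citep{Z,KV}, or with tests and a sequence of high-probability bounds
\citep{PBY,YPB}. The last two papers are the closest to ours in method.

In this paper, we show that the second route can be made about as short for
the ordinary likelihood as it is for a fractional one. We apply a version of
Zhang's information inequality, not to the loss, but to a multiple of the
indicator that \emph{the parameter is far from the truth and the test has
failed to notice}. The exponential moment that appears is controlled by the
type-II error of the test, and the theorem follows at once. Both the
inequality and the test are known. What we add is this way of combining them,
which has the following consequences.

\begin{enumerate}
\item \textbf{A short proof at full strength.} We prove Theorem~3.4 of
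\citet{OL}, uniformly over the true parameter and with no added hypothesis.
The tools are Jensen's inequality, Fubini's theorem and a union bound.

\item \textbf{A sharp tail bound.} The expected variational posterior mass
beyond $H$ times the oracle rate is $O(H^{-2})$. An example shows that the
assumptions allow nothing better.

\item \textbf{A risk bound.} The expected squared error is at most a constant
times the squared oracle rate. \citet{ZG} obtained a bound of this form under
an additional prior mass condition, which turns out to be unnecessary for it.
\end{enumerate}

Section~\ref{sec:method} recalls the procedure, and Section~\ref{sec:theory}
states the assumptions and results. Appendix~\ref{app:remarks} compares the
argument with earlier ones and records what is borrowed. All proofs are in
Appendix~\ref{app:proofs}. The proof of the main theorem consists of
Appendices~\ref{app:lemma} and~\ref{app:main} alone.

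\subsection{Notation}

For a measure $P$ and a function $g$, we write $P[g]:=\int g\,\dd P$. The
Kullback--Leibler divergence is $\kl(P_1,P_2):=P_1[\log(\dd P_1/\dd P_2)]$
when $P_1\ll P_2$, and is infinite otherwise. The indicator and the
cardinality of a set $B$ are $\ind_B$ and $|B|$. A test is a measurable
function of the sample with values in $[0,1]$. A supremum of nonnegative
numbers over the empty set is zero.

\section{Adaptive variational Bayes}
\label{sec:method}

This section fixes the setting, which is that of \citet{OL}.

\subsection{Statistical experiment and models}

For each $n$, we observe a sample $Y$ in a measurable space $\mathbb{Y}_n$.
Its possible laws $\mathsf{P}^{(n)}_\lambda$ have densities with respect to a
$\sigma$-finite measure and are indexed by a space $\Lambda_n$ with a metric
$d_n$. The true parameter $\lambda^\star$ lies in a set
$\Lambda_n^\star\subset\Lambda_n$. A countable \emph{model space} $\cM_n$
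indexes disjoint parameter spaces $\Theta_{n,m}$. Their union is $\Theta_n$,
and $\mathsf{T}:\Theta_n\to\Lambda_n$ is a measurable map. The truth need not
belong to any model. We abbreviate
\[
 \Ps:=\mathsf{P}^{(n)}_{\lambda^\star},\qquad
 \Pt:=\mathsf{P}^{(n)}_{\mathsf{T}(\theta)},\qquad
 d(\theta):=d_n(\mathsf{T}(\theta),\lambda^\star),
\]
and denote the densities of $\Ps$ and $\Pt$ by $p_\star$ and $p_\theta$.

\subsection{Prior and variational posterior}

Each model carries a prior $\Pi_{n,m}$ and a family $\cQ_{n,m}$ of
distributions on $\Theta_{n,m}$. Given model probabilities
$(\alpha_{n,m})_{m\in\cM_n}$, the prior and the original posterior are
\[
 \Pi_n:=\sum_{m\in\cM_n}\alpha_{n,m}\Pi_{n,m},\qquad
 \dd\Pi_n^Y(\theta):=\frac{p_\theta(Y)\,\dd\Pi_n(\theta)}{\Pi_n[p_\theta(Y)]}.
\]
Let $\cQ_n$ be the set of mixtures $\sum_m\gamma_mQ_m$, where $(\gamma_m)$ is
a probability vector and $Q_m\in\cQ_{n,m}$. In particular, $\cQ_n$ contains
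every $\cQ_{n,m}$. The \emph{adaptive variational posterior} is
\begin{equation}\label{eq:vb}
 \hQ\in\argmin_{Q\in\cQ_n}\kl(Q,\Pi_n^Y).
\end{equation}
As usual, $d$ and $(\theta,y)\mapsto p_\theta(y)$ are taken to be measurable,
and $\hQ$ to depend measurably on $Y$.

\section{Concentration properties of the adaptive variational posterior}
\label{sec:theory}

Our plan is to compare two ways of generating a pair $(Y,\theta)$. In the
first, $Y$ is drawn from $\Ps$ and then $\theta$ from $\hQ$. In the second,
$\theta$ is drawn from $\Pi_n$ and then $Y$ from $\Pt$. The theorem is a
statement about the first, while the assumptions on type-II errors and on the
tails of the prior are statements about the second.

\subsection{Assumptions}

Model $m$ has an estimation error $\zeta_{n,m}\ge n^{-1/2}$ and an
approximation error $\eta_{n,m}\ge0$. The \emph{oracle rate} is
\[
 \epsilon_n:=\inf_{m\in\cM_n}(\eta_{n,m}+\zeta_{n,m}),
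 \qquad\text{so that } n\epsilon_n^2\ge1 .
\]
Below, $J_0>0$, $H_0>1$, $c_1,\dots,c_6>0$ and $n_0$ are absolute constants.

\begin{assumption}[Individual models]\label{as:A}
For all $n\ge n_0$, $\lambda^\star\in\Lambda_n^\star$ and $m\in\cM_n$:
\begin{enumerate}[label=\textsf{A\arabic*}]
\item\label{A1} (Testing) For each $\zeta>\zeta_{n,m}$, some test
$\varphi_{m,\zeta}$ satisfies
\[
 \max\Big\{\Ps[\varphi_{m,\zeta}],\
 \sup_{\theta\in\Theta_{n,m}:\,d(\theta)\ge J_0\zeta}
 \Pt[1-\varphi_{m,\zeta}]\Big\}\le\e^{-c_1n\zeta^2}.
\]
\item\label{A2} (Prior and variational family) Some $Q^*_{n,m}\in\cQ_{n,m}$
satisfies
\[
 \kl(Q^*_{n,m},\Pi_{n,m})+Q^*_{n,m}[\kl(\Ps,\Pt)]
 \le c_2n(\eta_{n,m}+\zeta_{n,m})^2 .
\]
\end{enumerate}
\end{assumption}

\begin{assumption}[Aggregation]\label{as:B}
For all $n\ge n_0$:
\begin{enumerate}[label=\textsf{B\arabic*}]
\item\label{B1} (Model space) $|\cM_n|\le\e^{c_3n\epsilon_n^2}$.
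\item\label{B2} (Regularization) For each $H>H_0$,
$\sum_{m:\,\zeta_{n,m}\ge H\epsilon_n}\alpha_{n,m}\le\e^{-c_4nH^2\epsilon_n^2}$.
\item\label{B3} (Concentration) Some $m^*\in\cM_n$ has
$\eta_{n,m^*}+\zeta_{n,m^*}\le(1+c_5)\epsilon_n$ and
$\alpha_{n,m^*}\ge\e^{-c_6n\epsilon_n^2}$.
\end{enumerate}
\end{assumption}

These are Assumptions A and B of \citet{OL}. We have made explicit that the
test in \ref{A1} may depend on $\zeta$, which can only weaken the hypothesis.
Our bounds involve the constants
\[
 c:=\min\{c_1/2,\,c_4\},\qquad C_0:=c_6+c_2(1+c_5)^2,\qquad
 H_1:=\max\{H_0,\sqrt{2c_3/c_1}\}.
\]

\subsection{Adaptive contraction rates}

The comparison of the two joint laws is made by the next lemma. It is a form
of the information inequality of \citet[Lemma~2.1]{Z}, and we prove it from
scratch in Appendix~\ref{app:lemma}.

\begin{lemma}[Joint change of measure]\label{lem:joint}
Let $Q\in\cQ_n$ be nonrandom, with
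$R(Q):=\kl(Q,\Pi_n)+Q[\kl(\Ps,\Pt)]$ finite. Then every bounded measurable
function $f=f(Y,\theta)\ge0$ satisfies
\begin{equation}\label{eq:joint}
 \Ps\big[\hQ[f]\big]\le R(Q)+\Pi_n\big[\Pt[\e^{f}-1]\big].
\end{equation}
\end{lemma}

Suppose that a test $\varphi$ has type-II error of order $\e^{-t}$ on a set
$B$, apart from a subset of prior mass $\e^{-t}$. For
$f=t(1-\varphi)\ind_B$, the last term of \eqref{eq:joint} is then bounded by a
constant. Dividing by $t$ gives the main theorem.

\begin{theorem}[Adaptive contraction rate]\label{thm:main}
Under Assumptions \ref{as:A} and \ref{as:B}, for all $n\ge n_0$ and $H>H_1$,
\begin{equation}\label{eq:tail}
 \sup_{\lambda^\star\in\Lambda_n^\star}
 \Ps\big[\hQ\big(d(\theta)\ge J_0H\epsilon_n\big)\big]\le\frac{C_0+3}{cH^2}.
\end{equation}
In particular, whenever $A_n\to\infty$,
\begin{equation}\label{eq:OL}
 \sup_{\lambda^\star\in\Lambda_n^\star}\mathsf{P}^{(n)}_{\lambda^\star}
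 \big[\hQ\big(d_n(\mathsf{T}(\theta),\lambda^\star)\ge A_n\epsilon_n\big)\big]
 =o(1).
\end{equation}
\end{theorem}

Statement \eqref{eq:OL} is Theorem~3.4 of \citet{OL}. As there,
$n\epsilon_n^2$ is not required to diverge.

\subsection{Risk bound and sharpness}

The bound \eqref{eq:tail} just fails to give a finite second moment when it is
integrated over $H$. Using all radii in a single application of
Lemma~\ref{lem:joint} removes this loss.

\begin{theorem}[Oracle risk bound]\label{thm:risk}
Under Assumptions \ref{as:A} and \ref{as:B}, for all $n\ge n_0$,
\[
 \sup_{\lambda^\star\in\Lambda_n^\star}\Ps\big[\hQ[d(\theta)^2]\big]
 \le J_0^2\Big(H_1^2+1+\frac{2C_0+1}{c}+\frac{8}{c^2}\Big)\epsilon_n^2 .
\]
\end{theorem}

The exponent $2$ cannot be raised in either theorem.

\begin{example}[Two Bernoulli models]\label{ex:sharp}
Take any sequences $\epsilon_n\ge n^{-1/2}$ and $A_n\ge2$, and put
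$t:=nA_n^2\epsilon_n^2$. Let $\Lambda_n$ consist of the real numbers
$\lambda^\star=0$, $\theta_1=\epsilon_n$ and $\theta_2=A_n\epsilon_n$, with the
usual distance. Under these three parameters, let $Y$ be Bernoulli with mean
$A_n^{-2}$, $\e^{-t}$ and $1/2$, respectively. For $m=1,2$, take
$\Theta_{n,m}=\{\theta_m\}$, $\zeta_{n,m}=\theta_m$ and $\eta_{n,m}=0$. Let
$\mathsf{T}$ be the inclusion, $\Lambda_n^\star=\{0\}$ and
$\alpha_{n,2}=\e^{-t}$. The oracle rate is $\epsilon_n$.

The assumptions hold with $H_0=c_2=2$ and all other constants equal to one.
The alternatives in \ref{A1} are empty, so the zero test works.
Condition~\ref{A2} follows from
\[
 \kl(\Ps,\mathsf{P}_{\theta_1})\le A_n^{-2}t-\log(1-\e^{-t})\le2n\epsilon_n^2,
 \qquad \kl(\Ps,\mathsf{P}_{\theta_2})\le\log2 .
\]
The sum in \ref{B2} is $\e^{-t}$ if $H\le A_n$ and zero otherwise.
Conditions \ref{B1} and \ref{B3} hold because $|\cM_n|=2$ and
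$\alpha_{n,1}\ge1/2$.

Here $\hQ$ is the original posterior, and it gives $\theta_2$ mass at least
$1/3$ when $Y=1$. Hence
\[
 \Ps\big[\hQ\big(d(\theta)\ge A_n\epsilon_n\big)\big]\ge\frac{1}{3A_n^2}.
\]
This matches the order of \eqref{eq:tail}. It also shows that, when
$A_n\to\infty$, the moments of $d(\theta)/\epsilon_n$ of every order greater
than two diverge.
\end{example}

\begin{remark}
The proofs use \eqref{eq:vb} only through the inequality
$\kl(\hQ,\Pi_n^Y)\le\kl(Q^*_{n,m^*},\Pi_n^Y)$. Both theorems therefore hold
for the original posterior, and for the minimizer over $\bigcup_m\cQ_{n,m}$,
which is the model selection variational posterior. If an algorithm achieves
this inequality only up to an error $\Delta\ge0$ with
$\Ps[\Delta]\le C_1n\epsilon_n^2$, they hold for its output with $C_0+C_1$ in
place of $C_0$. See \citet{LGL} for a related statement in sparse linear
regression.
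\end{remark}

\appendix

\section{Remarks on simplifications of earlier proofs}
\label{app:remarks}

Nothing in this section is needed for the proofs. Let
$D:=\Pi_n[p_\theta(Y)/p_\star(Y)]$ be the denominator of the original
posterior.

First, we compare with \citet{OL}. Their proof of \eqref{eq:OL} assembles four
results:
\begin{enumerate}[label=(\roman*),nosep]
\item a bound on the variational approximation gap (Theorem~3.3);
\item a change-of-measure inequality (Lemma~J.1), applied twice;
\item an event of high probability on which $D$ is bounded below (Lemma~J.2,
which relies on Lemma~B.13 of \citealp{GV});
\item exponential contraction of the original posterior on that event
(Theorem~J.3).
\end{enumerate}
The denominator has to be controlled because the two terms of the
change-of-measure inequality are estimated separately. One of them contains
$\log D$ and the other $-\log D$, so their sum, \eqref{eq:cancel} below, does
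not involve $D$. We apply (ii) once and drop (iii) entirely. Of (i) and (iv)
we keep only the elementary estimates \eqref{eq:R} and \eqref{eq:test}.

Second, we compare with \citet{PBY}, who already bypass the original
posterior. They assume one test for the whole parameter space and place the
loss in the exponent. The resulting random integral is split into three parts,
which are controlled with high probability by Markov's inequality. The random
objective is then controlled with high probability as well, using second
moments of log-likelihood ratios. \citet[Section~3.2]{YPB} extend this
approach to sieves. With the test in the exponent, the random integral has
bounded expectation as it stands. No splitting, deviation bound or second
moment is needed, and the complement of the sieve needs no separate argument.

Third, we compare with \citet{ZG}. Their testing and sieve conditions (C1) and
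(C2) give \eqref{eq:test} for every $H>1$, and their condition (C4) gives
\eqref{eq:R}, with other constants and with their loss in place of
$nd(\theta)^2$. The proof of Theorem~\ref{thm:risk} uses the assumptions only
through these two displays. Thus their Theorem~2.2 remains true without the
R\'enyi prior mass condition (C3).

Finally, we list what is borrowed. Inequality \eqref{eq:jensen} is the easy
half of the variational formula of \citet{DV}. Comparing $\hQ$ in expectation
with a nonrandom $Q$ is the method of \citet{Z}, and $R(Q)$ is his version of
the index of resolvability of \citet{BC}. The use of tests, together with a
set of exponentially small prior mass that need not be tested, is due to
\citet{S}, \citet{B} and \citet{GGV}. Our aggregated test is the one used by
\citet{OL}. For a multiple of a $[0,1]$-valued function, \eqref{eq:joint} is
an inequality of Fano type, in the sense of \citet{GMS}.

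\section{Proofs of the results in Section~\ref{sec:theory}}
\label{app:proofs}

Throughout, $n\ge n_0$ and $\lambda^\star\in\Lambda_n^\star$ are fixed.

\subsection{Proof of Lemma~\ref{lem:joint}}
\label{app:lemma}

\begin{proof}
Let $r:=p_\theta(Y)/p_\star(Y)$ and $D:=\Pi_n[r]$, and note that
$\Ps[rh]\le\Pt[h]$ for every $h\ge0$. Since $\log r\le r$ and $R(Q)<\infty$,
the function $-\log r$ is integrable under $\Ps\otimes Q$, with integral
$Q[\kl(\Ps,\Pt)]$. So, almost surely, $Q[|\log r|]<\infty$, and $0<D<\infty$
because $Q\ll\Pi_n$ and $\Ps[D]\le1$.

The posterior is $\dd\Pi_n^Y=r\,\dd\Pi_n/D$, and $D$ cancels in the sum
\begin{equation}\label{eq:cancel}
 \kl(Q,\Pi_n^Y)+\log\Pi_n^Y[\e^f]
 =\kl(Q,\Pi_n)-Q[\log r]+\log\Pi_n[r\e^f].
\end{equation}
By \eqref{eq:vb}, $\kl(\hQ,\Pi_n^Y)\le\kl(Q,\Pi_n^Y)<\infty$. With
$w:=\dd\hQ/\dd\Pi_n^Y$, Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
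 \hQ[f]=\kl(\hQ,\Pi_n^Y)+\hQ[\log(\e^f/w)]
 \le\kl(Q,\Pi_n^Y)+\log\Pi_n^Y[\e^f].
\end{equation}
From the two displays and $\log x\le x-1$,
\[
 \hQ[f]\le\kl(Q,\Pi_n)-Q[\log r]+\Pi_n[r\e^f]-1 .
\]
Taking $\Ps$-expectations and using Fubini's theorem yields \eqref{eq:joint}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
Take $Q:=Q^*_{n,m^*}$. Since $\Pi_n\ge\alpha_{n,m^*}\Pi_{n,m^*}$, conditions
\ref{A2} and \ref{B3} give
\begin{equation}\label{eq:R}
 R(Q)\le-\log\alpha_{n,m^*}+c_2n(\eta_{n,m^*}+\zeta_{n,m^*})^2
 \le C_0n\epsilon_n^2 .
\end{equation}
For $H>H_1$, put $t:=cnH^2\epsilon_n^2$ and
\[
 B:=\{\theta:d(\theta)\ge J_0H\epsilon_n\},\qquad
 \varphi:=\max_{m:\,\zeta_{n,m}<H\epsilon_n}\varphi_{m,H\epsilon_n},\qquad
 g:=(1-\varphi(Y))\ind_B(\theta).
\]
By \ref{A1} and \ref{B1}, $\Ps[\varphi]\le\e^{(c_3-c_1H^2)n\epsilon_n^2}$,
where $c_3\le c_1H^2/2$. By \ref{A1}, $\Pt[g]\le\e^{-t}$ on every model that
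enters the maximum. By \ref{B2}, the other models have total prior mass at
most $\e^{-t}$. Hence
\begin{equation}\label{eq:test}
 \Ps[\varphi]\le\e^{-t},\qquad \Pi_n\big[\Pt[g]\big]\le2\e^{-t}.
\end{equation}
As $0\le g\le1$, convexity gives $\e^{tg}-1\le\e^tg$. Lemma~\ref{lem:joint}
with $f=tg$ thus shows that $t\,\Ps[\hQ[g]]\le C_0n\epsilon_n^2+2$. Finally,
$\ind_B\le\varphi+g$, $\e^{-t}\le1/t$ and $n\epsilon_n^2\ge1$, so
\[
 \Ps[\hQ(B)]\le\e^{-t}+\frac{C_0n\epsilon_n^2+2}{t}\le\frac{C_0+3}{cH^2}.
\]
This is \eqref{eq:tail}, and the choice $H=A_n/J_0$ gives \eqref{eq:OL}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:risk}}

\begin{proof}
Let $k_0:=\lfloor H_1^2\rfloor+1$ and $s:=cn\epsilon_n^2/2\ge c/2$. For each
integer $k\ge k_0$, let $B_k$, $\varphi_k$ and $g_k$ be the objects of
Appendix~\ref{app:main} for $H=\sqrt{k}$. They satisfy \eqref{eq:test} with
$t=2sk$.

Put $S_k:=\sum_{j=k_0}^kg_j$, with $S_{k_0-1}:=0$. Since $S_{k-1}\le k-1$,
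\[
 \e^{sS_k}-\e^{sS_{k-1}}=\e^{sS_{k-1}}(\e^{sg_k}-1)\le\e^{sk}g_k .
\]
Summing over $k_0\le k\le K$ and using \eqref{eq:test}, we get
\[
 \Pi_n\big[\Pt[\e^{sS_K}-1]\big]\le2\sum_{k\ge1}\e^{-sk}\le\frac2s .
\]
Apply Lemma~\ref{lem:joint} with $f=sS_K$ and the distribution $Q$ of
\eqref{eq:R}, and let $K\to\infty$. This gives
\[
 \sum_{k\ge k_0}\Ps\big[\hQ[g_k]\big]
 \le\frac{C_0n\epsilon_n^2}{s}+\frac{2}{s^2}\le\frac{2C_0}{c}+\frac{8}{c^2}.
\]
Moreover, $\sum_{k\ge k_0}\Ps[\varphi_k]\le\sum_{k\ge1}\e^{-2sk}\le1/(2s)\le1/c$.
The theorem follows by integrating the pointwise bound
\[
 \frac{d(\theta)^2}{J_0^2\epsilon_n^2}
 \le k_0+\sum_{k\ge k_0}\ind_{B_k}(\theta)
 \le H_1^2+1+\sum_{k\ge k_0}(\varphi_k+g_k). \qedhere
\]
\end{proof}

\end{document}
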